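\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{When one factor makes a tensor product octahedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to isomorphism, the Banach spaces which make all of their
injective, or all of their projective, tensor products octahedral. A Banach
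space $X$ has an equivalent norm for which $X\iten Y$ is octahedral for every
$Y$ if and only if it contains $(\bigoplus_n\ell_\infty^n)_{\ell_1}$. It has
an equivalent norm for which $X\pten Y$ is octahedral for every $Y$ if and
only if it contains a complemented copy of $\ell_1$. Both results are
dichotomies: if the subspace is missing then, under every equivalent norm,
suitable factors $\ell_p^n$ produce convex combinations of weak$^*$ slices of
arbitrarily small diameter. We also show that no renorming of $C[0,1]$ makes
$C[0,1]\pten\ell_p$ octahedral for $2<p<\infty$, and we solve the two
corresponding problems for the strong diameter two property in dual spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ is \emph{octahedral} when each of its finite-dimensional
subspaces $E$ admits, for each $\varepsilon>0$, a unit vector $y\in X$ with
\[
 \|x+ty\|\ge(1-\varepsilon)(\|x\|+|t|)\qquad(x\in E,\ t\in\mathbb R).
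\]
Two theorems account for the interest of this notion. Godefroy proved that
$X$ has an equivalent octahedral norm exactly when it contains $\ell_1$
\cite[Theorem~II.4]{god}. By \cite{dev} and \cite[Theorem~2.1]{blr0}, $X$ is
octahedral exactly when all convex combinations of weak$^*$ slices of
$B_{X^*}$ have diameter two. Likewise, $X^*$ is octahedral exactly when $X$
has the \emph{strong diameter two property} (SD2P), that is, when all convex
combinations of slices of $B_X$ have diameter two.

Abrahamsen, Lima and Nygaard asked how such properties pass to tensor
products \cite[Question~(b)]{aln}. Projective products inherit the SD2P from
two factors \cite{blr}, and injective products inherit octahedrality from two
factors \cite{llr1}. The question then became whether one factor is enough.
Langemets, Lima and Rueda Zoca \cite{llr2} showed that in the injective case
it is not: $\ell_1\iten\ell_p^n$ and $L_1\iten\ell_p^n$ are not octahedral
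for $1<p<2$ and $n\ge3$. In the projective case they showed that a
non-reflexive $L$-embedded factor is enough under an approximation
hypothesis, and they left the general problem open.

Two later results are the closest to this paper. Rueda Zoca \cite{rz}
described the norms on $X$ for which every space $L(Y,X)$ is octahedral: each
finite-dimensional subspace of $X$ must be almost $\ell_1$-orthogonal to
almost isometric copies of all the spaces $\ell_\infty^n$. Hamad \cite{ham}
constructed a space $X$ with the Daugavet property such that the dual ball of
$X\pten X$ has a weak$^*$ strongly exposed point. So neither product
preserves octahedrality from an arbitrary factor, and one is led to ask
\emph{which} Banach spaces can carry a norm for which one factor is enough.

We answer this question for both tensor products and for arbitrary Banach
spaces, by two analogues of Godefroy's theorem. After the preliminaries of
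Section~\ref{sec:pre}, we prove in Section~\ref{sec:inj} that $X$ can be
renormed so that every $X\iten Y$ is octahedral if and only if $X$ contains
$(\bigoplus_n\ell_\infty^n)_{\ell_1}$ (Theorem~\ref{thm:inj}). By a theorem
of Hagler and Stegall, these are the spaces whose dual contains a
complemented copy of $L_1$. In Section~\ref{sec:proj} we prove that $X$ can
be renormed so that every $X\pten Y$ is octahedral if and only if $X$
contains a complemented copy of $\ell_1$ (Theorem~\ref{thm:proj}). In both
theorems any uniform positive lower bound on the diameters of convex
combinations of weak$^*$ slices already produces the subspace.

Theorems~\ref{thm:injp} and~\ref{thm:projp} treat a single factor $\ell_p$.
The second shows that the projective one-factor problem has a negative answer
for classical spaces, and that renorming cannot repair it: $X\pten\ell_p$ is
never octahedral if $X$ is isomorphic to a $C(K)$-space and $2<p<\infty$.
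Finally, Section~\ref{sec:sd2p} solves the two corresponding problems for the
SD2P when the given factor is a dual space. For spaces which are not duals we
leave these two problems open.

\section{Notation and preliminaries}\label{sec:pre}

Banach spaces are real and non-zero, and ``$X$ contains $Z$'' refers to an
isomorphic copy. We write $B_X$ and $S_X$ for the unit ball and sphere,
$L(Y,X)$ for the bounded operators, $L_1$ for $L_1[0,1]$, and $p^*$ for the
exponent conjugate to $p$. A \emph{contraction} is an operator of norm at
most one. For $1<q\le\infty$ we put
\[
 W_q=\Big(\bigoplus_{n=1}^\infty\ell_q^n\Big)_{\ell_1}.
\]
We regard $X\iten Y$ as a subspace of $L(Y^*,X)$ and identify $(X\pten Y)^*$
with $L(Y,X^*)$; see \cite{rya}. To prove that a space $Z$ is octahedral it
suffices, given $z_1,\dots,z_m\in S_Z$ and $\varepsilon>0$, to find
$z\in B_Z$ with $\|z_i+z\|>2-\varepsilon$ for all $i$ \cite{hlp}.

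For a non-empty bounded set $C\subseteq Z^*$ and $z\in Z$ let
$h_C(z)=\sup_{f\in C}f(z)$. The weak$^*$ slices of $C$ are the sets
\[
 S(C,z,\alpha)=\{f\in C:f(z)>h_C(z)-\alpha\},\qquad\alpha>0.
\]
For convex combinations of sets we have
$h_{\sum\lambda_jC_j}=\sum\lambda_jh_{C_j}$. Moreover,
\begin{equation}\label{eq:diam}
 \diam C=\sup_{z\in B_Z}\big(h_C(z)+h_C(-z)\big).
\end{equation}
We denote by $d(Z)$ the infimum of the diameters of the convex combinations
of weak$^*$ slices of $B_{Z^*}$. Thus $0\le d(Z)\le2$, and $Z$ is octahedral
if and only if $d(Z)=2$.

We shall use the following known results.

\begin{lemma}[{Bourgain; see \cite[Lemma~II.1]{ggms}}]\label{lem:bou}
Every non-empty relatively weak$^*$ open subset of a bounded convex set
$C\subseteq Z^*$ contains a convex combination of weak$^*$ slices of $C$.
\end{lemma}

\begin{theorem}\label{thm:classical}
Let $X$ be a Banach space.
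\begin{enumerate}
\item \textup{(Hagler--Stegall \cite{hs})} $X$ contains $W_\infty$ if and
only if $X^*$ contains a complemented copy of $L_1$.
\item \textup{(Bessaga--Pe{\l}czy\'nski \cite{bp})} $X$ contains a
complemented copy of $\ell_1$ if and only if $X^*$ contains $c_0$. This
happens as soon as there is an operator $T:c_0\to X^*$ with
$\inf_i\|Te_i\|>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Todorcevic--Tyros \cite{tt}]\label{thm:tt}
For every $0<\gamma\le1$ and every sequence $(m_k)$ of positive integers
there is a sequence $(n_k)$ of positive integers with the following property.
Let $H_k=\{1,\dots,n_k\}$, and let $D_k\subseteq H_1\times\dots\times H_k$
satisfy $|D_k|\ge\gamma n_1\cdots n_k$ for all $k$. Then there are sets
$A_k\subseteq H_k$ with $|A_k|=m_k$ such that
$A_1\times\dots\times A_k\subseteq D_k$ for infinitely many $k$.
\end{theorem}

\section{Octahedrality in injective tensor products}\label{sec:inj}

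We begin with the renorming. Norms of the form ``seminorm plus distance to a
subspace'' are familiar from the theory of the Daugavet property (see, for
instance, \cite{ksw}). Here the seminorm is obtained by the standard device
of restricting a surjection between compact spaces until it is irreducible.
This needs no separability. The case $E_n=\mathbb R$ is the renorming half of
Godefroy's theorem.

\begin{proposition}\label{prop:renorm}
Let $E_1,E_2,\dots$ be finite-dimensional and let $X$ contain
$W=(\bigoplus_nE_n)_{\ell_1}$. There are an equivalent norm $\tn{\cdot}$ on
$X$ and linear isometries $J_n:E_n\to(X,\tn{\cdot})$ such that, for every
$x\in X$, every $\varepsilon>0$ and all sufficiently large $n$,
\begin{equation}\label{eq:orth}
 \tn{x+J_na}\ge\tn{x}+\|a\|-\varepsilon\qquad(a\in E_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $J:W\to X$ be an isomorphic embedding and $J_n=J|_{E_n}$. The weak$^*$
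topology on $Q=B_{W^*}=\prod_nB_{E_n^*}$ is the product topology. For some
$M>0$ the weak$^*$ compact set $MB_{X^*}\cap(J^*)^{-1}(Q)$ is mapped by $J^*$
onto $Q$. By compactness and Zorn's lemma it has a minimal weak$^*$ compact
subset $K$ with $J^*(K)=Q$. Define
\[
 s(x)=\max_{f\in K}|f(x)|,\qquad \tn{x}=s(x)+\dist(x,JW).
\]
Then $\tn{Jw}=s(Jw)=\|w\|$ for $w\in W$, and $\tn{x}\le(M+1)\|x\|$. For every
$w\in W$,
\[
 \|x\|\le\|x-Jw\|+\|J\|\,s(Jw)\le(1+M\|J\|)\|x-Jw\|+\|J\|\,s(x).
\]
Taking the infimum over $w$ shows that $\tn{\cdot}$ is an equivalent norm.

Fix $x$ and $\varepsilon$. Choose a sign $\theta$ for which the relatively
open set $O=\{f\in K:\theta f(x)>s(x)-\varepsilon\}$ is non-empty. By
minimality, $Q\setminus J^*(K\setminus O)$ is a non-empty open subset of $Q$,
and it is contained in $J^*(O)$. A basic open subset of $Q$ restricts only
finitely many coordinates, so $J_n^*(O)=B_{E_n^*}$ for all large $n$. For
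such $n$ and $a\in E_n$ choose $f\in O$ with $\theta f(J_na)=\|a\|$. Then
\[
 s(x+J_na)\ge\theta f(x+J_na)>s(x)+\|a\|-\varepsilon .
\]
Adding $J_na$ does not change the distance to $JW$, so \eqref{eq:orth}
follows.
\end{proof}

\begin{corollary}\label{cor:suff}
If $X$ contains $W_\infty$, then $X$ has an equivalent norm for which
$X\iten Y$ is octahedral for every $Y$. If $1<p<\infty$ and $X$ contains
$W_{p^*}$, then $X$ has an equivalent norm for which $X\iten\ell_p$ is
octahedral.
\end{corollary}

\begin{proof}
Put $q=\infty$ in the first case, and $q=p^*$, $Y=\ell_p$ in the second. Give
$X$ the norm of Proposition~\ref{prop:renorm} for $E_n=\ell_q^n$. Let
$T_1,\dots,T_m\in S_{X\iten Y}$ and $\varepsilon>0$, and choose
$y_i^*\in S_{Y^*}$ with $\tn{T_iy_i^*}>1-\varepsilon$.

For all large $n$ there is a weak$^*$ continuous contraction
$R:Y^*\to\ell_q^n$ with $\|Ry_i^*\|>1-\varepsilon$ for every $i$. In the
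first case take $Ry^*=(y^*(y_1),\dots,y^*(y_m),0,\dots,0)$, where
$y_i\in S_Y$ and $y_i^*(y_i)>1-\varepsilon$. In the second take the
projection onto the first $n$ coordinates. Now $J_nR\in X\otimes Y$ has norm
at most one, and for large $n$ inequality \eqref{eq:orth} gives
\[
 \|T_i+J_nR\|\ge\tn{T_iy_i^*+J_nRy_i^*}>2-3\varepsilon\qquad(i\le m).
 \qedhere
\]
\end{proof}

For the converse we first pass from slices in the tensor product to open
subsets of $B_{X^*}$. Uniform convexity is used here as in
\cite[Lemma~3.7]{llr2} and \cite{rz}.

\begin{lemma}\label{lem:inj}
Let $1<p<\infty$, let $Y$ be $\ell_p$ or $\ell_p^n$, and let
$c<d(X\iten Y)/2$. Given non-empty relatively weak$^*$ open sets
$U_1,\dots,U_m\subseteq B_{X^*}$ and $a_1,\dots,a_m\in S_{Y^*}$, there is a
contraction $T:Y^*\to X$ with
\[
 \frac1m\sum_{j=1}^mh_{U_j}(Ta_j)>c.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bou} it is enough to obtain
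$\sum_j\lambda_jh_{U_j}(Ta_j)>c$ for arbitrary convex weights $\lambda_j$
when $U_j=S(B_{X^*},x_j,\alpha_j)$ with $x_j\in S_X$. Put $Z=X\iten Y$ and
fix $\eta>0$ with $c+3\eta<d(Z)/2$. Take $y_j\in S_Y$ with $a_j(y_j)=1$ and
put $z_j=x_j\otimes y_j$. Since $Y^*$ is uniformly convex, there is
$0<\alpha<1$, smaller than every $\alpha_j$, such that $\|a-a_j\|<\eta$
whenever $a\in B_{Y^*}$ and $a(y_j)>1-\alpha$. We claim that
\begin{equation}\label{eq:aff}
 \varphi(T)\le h_{U_j}(Ta_j)+\eta+\frac2\alpha\big(1-\varphi(z_j)\big)
 \qquad(T\in B_Z,\ \varphi\in B_{Z^*}).
\end{equation}
The functionals $\varphi=f\otimes a$ with $f\in B_{X^*}$ and $a\in B_{Y^*}$
have weak$^*$ closed convex hull $B_{Z^*}$, so it suffices to check these. If
$\varphi(z_j)\le1-\alpha$, the right-hand side is at least $1$. Otherwise,
after changing the signs of both $f$ and $a$ if necessary, $f(x_j)>1-\alpha$
and $a(y_j)>1-\alpha$. Then $f\in U_j$ and
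$\varphi(T)=f(Ta)\le f(Ta_j)+\eta$. This proves \eqref{eq:aff}.

Let $S_j=S(B_{Z^*},z_j,\alpha\eta)$. By \eqref{eq:aff},
$h_{S_j}(T)\le h_{U_j}(Ta_j)+3\eta$ for all $T\in B_Z$. The diameter of
$\sum_j\lambda_jS_j$ exceeds $2(c+3\eta)$, so \eqref{eq:diam} provides
$T\in B_Z$ with $\sum_j\lambda_jh_{S_j}(T)>c+3\eta$. This $T$ is as required.
\end{proof}

\begin{theorem}\label{thm:injp}
Let $1<p<\infty$. A Banach space $X$ has an equivalent norm for which
$X\iten\ell_p$ is octahedral if and only if $X$ contains $W_{p^*}$.
\end{theorem}

\begin{proof}
Sufficiency is in Corollary~\ref{cor:suff}. Suppose that $X\iten\ell_p$ is
octahedral. Put $q=p^*$ and let $N_k$ be a finite $1/4$-net in the unit
sphere of $\ell_q^k\subseteq\ell_q$. We define contractions $T_k:\ell_q\to X$
and non-empty relatively weak$^*$ open sets $U_\omega\subseteq B_{X^*}$ for
$\omega\in N_1\times\dots\times N_k$, starting with $U_\emptyset=B_{X^*}$.

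At step $k$ let $m$ be the number of pairs $(\omega,a)$ with
$\omega\in N_1\times\dots\times N_{k-1}$ and $a\in N_k$. Apply
Lemma~\ref{lem:inj} to the pairs $(U_\omega,a)$ with $c=1-1/(4m)$, and call
the resulting operator $T_k$. Each term of the average is at most $1$, hence
each exceeds $3/4$. So the sets
$U_{\omega a}=\{f\in U_\omega:f(T_ka)>3/4\}$ are non-empty.

Given $b_k\in\ell_q^k$ for $k\le r$, choose $a_k\in N_k$ with
$\big\|b_k-\|b_k\|a_k\big\|\le\|b_k\|/4$. Evaluating at any
$f\in U_{(a_1,\dots,a_r)}$ we obtain
\[
 \frac12\sum_{k\le r}\|b_k\|\le\Big\|\sum_{k\le r}T_kb_k\Big\|
 \le\sum_{k\le r}\|b_k\|.\qedhere
\]
\end{proof}

If the diameters are only bounded away from zero, then at each step of this
construction only a fixed proportion of the nodes is useful.
Theorem~\ref{thm:tt} overcomes this difficulty. The result is an
$\ell_\infty^n$-valued counterpart of the classical fact that $d(X)>0$ forces
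$X$ to contain $\ell_1$ (see \cite{dev,ggms}).

\begin{proposition}\label{prop:tree}
Let $\emptyset\ne C\subseteq B_{X^*}$ and $c>0$. Suppose that for every $n$
and every finite family $U_1,\dots,U_m$ of non-empty relatively weak$^*$ open
subsets of $C$ there is a contraction $T:\ell_\infty^n\to X$ with
\begin{equation}\label{eq:avg}
 \frac1{mn}\sum_{j=1}^m\sum_{i=1}^nh_{U_j}(Te_i)>c.
\end{equation}
Then $X$ contains $W_\infty$.
\end{proposition}

\begin{proof}
Put $\gamma=c/2$ and $\nu_k=\prod_{1\le l<k}2l$. Choose integers $m_k>2k$
with
\begin{equation}\label{eq:mk}
 \frac{\nu_k(2k)^2}{m_k-1}<\frac\gamma4 .
\end{equation}
Let $n_k$ and $H_k$ be given by Theorem~\ref{thm:tt} for $\gamma$ and
$(m_k)$, and write $\Omega_k=H_1\times\dots\times H_k$.

Start with $U_\emptyset=C$. Suppose that non-empty relatively weak$^*$ open
sets $U_\omega\subseteq C$ are defined for $\omega\in\Omega_{k-1}$. Take a
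contraction $T_k:\ell_\infty^{n_k}\to X$ satisfying \eqref{eq:avg} for this
family. The terms of the average are at most $1$, so the set
\[
 D_k=\{(\omega,i)\in\Omega_k:h_{U_\omega}(T_ke_i)>\gamma\}
\]
has at least $\gamma|\Omega_k|$ elements. For $(\omega,i)\in\Omega_k$ pick
$f_{\omega i}\in U_\omega$, with $f_{\omega i}(T_ke_i)>\gamma$ if
$(\omega,i)\in D_k$. Put
\[
 v_{\omega i}=T_k^*f_{\omega i}\in B_{\ell_1^{n_k}},\qquad
 U_{\omega i}=\{f\in U_\omega:\|T_k^*f-v_{\omega i}\|_1<\gamma/4\}.
\]
This completes the recursion. By Theorem~\ref{thm:tt} there are
$A_k\subseteq H_k$ with $|A_k|=m_k$ for which
\[
 \Lambda=\{k:A_1\times\dots\times A_k\subseteq D_k\}
\]
is infinite.

Next we choose successively sets $I_k\subseteq A_k$ with $|I_k|=2k$ and
\begin{equation}\label{eq:off}
 \sum_{\omega\in I_1\times\dots\times I_{k-1}}\
 \sum_{\substack{i,i'\in I_k\\ i\ne i'}}|v_{\omega i}(i')|<\frac\gamma4 .
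\end{equation}
To see that this is possible, note that the same sum with $A_k$ in place of
$I_k$ is at most $\nu_km_k$. A uniformly random $2k$-element subset of $A_k$
contains two given distinct points with probability
$2k(2k-1)/(m_k(m_k-1))$. By \eqref{eq:mk}, the expectation of the left-hand
side of \eqref{eq:off} is therefore less than $\gamma/4$.

Let $R_k:\ell_\infty^k\to\ell_\infty^{n_k}$ be the isometry which places the
vector $(b,-b)$ on the coordinates in $I_k$ and zero elsewhere. Let
$b_k\in\ell_\infty^k$ for $k\le r$, with $b_k=0$ when $k\notin\Lambda$.
Choose $i_k\in I_k$ with $(R_kb_k)(i_k)=\|b_k\|$, and take
$f\in U_{(i_1,\dots,i_r)}$. If $k\in\Lambda$, $k\le r$ and
$\omega=(i_1,\dots,i_{k-1})$, then $f\in U_{\omega i_k}$ and
$v_{\omega i_k}(i_k)>\gamma$. Together with \eqref{eq:off} this gives
\[
 f(T_kR_kb_k)\ge\langle v_{\omega i_k},R_kb_k\rangle-\frac\gamma4\|b_k\|
 \ge\frac\gamma2\|b_k\|.
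\]
Consequently
\[
 \frac\gamma2\sum_{k\le r}\|b_k\|\le\Big\|\sum_{k\le r}T_kR_kb_k\Big\|
 \le\sum_{k\le r}\|b_k\|.
\]
Thus $X$ contains $(\bigoplus_{k\in\Lambda}\ell_\infty^k)_{\ell_1}$, which
contains $W_\infty$ because $\Lambda$ is infinite.
\end{proof}

We arrive at the first main result.

\begin{theorem}\label{thm:inj}
For a Banach space $X$ the following assertions are equivalent.
\begin{enumerate}
\item $X$ has an equivalent norm for which $X\iten Y$ is octahedral for every
Banach space $Y$.
\item $X$ has an equivalent norm for which
\[
 \inf\{d(X\iten\ell_p^n):n\in\mathbb N,\ 1<p<\infty\}>0.
\]
\item $X$ contains $(\bigoplus_n\ell_\infty^n)_{\ell_1}$.
\item $X^*$ contains a complemented copy of $L_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Corollary~\ref{cor:suff} shows that (iii) implies
(i), and (iii) is equivalent to (iv) by Theorem~\ref{thm:classical}. Assume
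(ii), and let $\delta>0$ be smaller than the infimum. Given $n$ and non-empty
relatively weak$^*$ open sets $U_1,\dots,U_m\subseteq B_{X^*}$, choose $p$
with $n^{1/p^*}\le2$. Apply Lemma~\ref{lem:inj} to the $mn$ pairs $(U_j,e_i)$
with the constant $\delta/2$, obtaining $T:\ell_{p^*}^n\to X$. Then $T/2$ is
a contraction on $\ell_\infty^n$ and satisfies \eqref{eq:avg} with
$c=\delta/4$. Proposition~\ref{prop:tree} yields (iii).
\end{proof}

\begin{rem}
It is not enough that $X$ contain $\ell_1$ and uniform copies of the spaces
$\ell_\infty^n$. For example, $\ell_1\oplus c_0$ fails (iv). Otherwise the
identity of $L_1$ would factor through $\ell_\infty\oplus\ell_1$. It would
then be the sum of a weakly compact operator and an operator factoring
through $\ell_1$, hence Bochner representable, which it is not.
\end{rem}

\begin{rem}
Each single finite-dimensional counterexample in \cite{llr2} can be removed
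by renorming. If $\dim Y<\infty$, then $\ell_1(Y^*)$ is isomorphic to
$\ell_1$. So Proposition~\ref{prop:renorm} with $E_n=Y^*$ makes $X\iten Y$
octahedral whenever $X$ contains $\ell_1$. In contrast, for $1<p<2$ the space
$W_{p^*}$ does not have cotype $2$. By Theorem~\ref{thm:injp}, no renorming
of $\ell_1$ or of $L_1$ then makes the injective product with $\ell_p$
octahedral.
\end{rem}

\section{Octahedrality in projective tensor products}\label{sec:proj}

Here the renorming is easy and the point is the necessary condition. With a
view to Section~\ref{sec:sd2p}, we allow norms on $X^*$ which need not be
dual norms. Let $V$ be $X^*$ with an equivalent norm $|\cdot|$. For a Banach
space $Y$, the ball $B_{L(Y,V)}$ is a bounded convex subset of
$(X\pten Y)^*$. Let $d_V(Y)$ be the infimum of the diameters, in $L(Y,V)$, of
the convex combinations of its weak$^*$ slices. If $|\cdot|$ is the dual norm
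of $X$, then $d_V(Y)=d(X\pten Y)$. For $1<p<\infty$ put
\[
 \delta_V(p)=\max\Big\{d_V(\ell_p),\ \limsup_{n\to\infty}d_V(\ell_p^n)\Big\}.
\]

The next lemma says that, after a weak$^*$ small perturbation, every
contraction on $\ell_p^k$ can be given one more large coordinate. We place
the given operator on many disjoint blocks, and use that a unit vector is
small on most of them.

\begin{lemma}\label{lem:ext}
Let $0<c<\delta_V(p)/2$. Let $T:\ell_p^k\to V$ be a contraction and
$\mathcal U$ a weak$^*$ open neighbourhood of $T$ in $L(\ell_p^k,X^*)$. Then
there is a contraction $\widetilde T:\ell_p^{k+1}\to V$ with
\[
 \widetilde T|_{\ell_p^k}\in\mathcal U\qquad\text{and}\qquad
 |\widetilde Te_{k+1}|>c.
\]
\end{lemma}

\begin{proof}
Choose $m$ with $c+m^{-1/p}<\delta_V(p)/2$. Let $Y$ be $\ell_p$, or
$\ell_p^n$ with $n\ge km$, such that $d_V(Y)>2(c+m^{-1/p})$. Let
$\iota_1,\dots,\iota_m:\ell_p^k\to Y$ be the natural isometries onto $m$
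disjoint blocks of coordinates, and let $P_j$ be the coordinate projection
onto the $j$th block. The sets
\[
 O_j=\{S\in B_{L(Y,V)}:S\iota_j\in\mathcal U\}
\]
are relatively weak$^*$ open, and $T\iota_j^{-1}P_j\in O_j$. By
Lemma~\ref{lem:bou}, the diameter of $\frac1m\sum_jO_j$ is at least $d_V(Y)$.
Hence there are $S_j,S_j'\in O_j$ and $y\in S_Y$ with
\[
 \frac1m\sum_{j=1}^m\big(|S_jy|+|S_j'y|\big)>2(c+m^{-1/p}).
\]
Put $y_j=y-P_jy$. H\"older's inequality gives
$\frac1m\sum_j\|P_jy\|\le m^{-1/p}$, so
\[
 \frac1m\sum_{j=1}^m\big(|S_jy_j|+|S_j'y_j|\big)>2c.
\]
Thus $|Sy_j|>c$ for some $j$ and some $S\in O_j$. Define
$\widetilde T(a,t)=S(\iota_ja+ty_j)$ for $a\in\ell_p^k$ and $t\in\mathbb R$.
This is a contraction because $\|y_j\|\le1$ and $y_j$ vanishes on the $j$th
block. The other two properties hold by construction.
\end{proof}

\begin{proposition}\label{prop:iter}
Let $V$ be $X^*$ with an equivalent norm.
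\begin{enumerate}
\item If $\delta_V(p)>0$, then there is an operator $T:\ell_p\to X^*$ with
$\inf_i\|Te_i\|>0$.
\item If $\limsup_{p\to\infty}\delta_V(p)>0$, then $X^*$ contains $c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying $|\cdot|$ by a constant does not change $\delta_V$, so we may
assume that $|f|\le\|f\|\le M|f|$ for $f\in X^*$. In case (i) put $r=p$,
$p_k=p$ and $M_k=1$, and take $0<c<\delta_V(p)/2$. In case (ii) put
$r=\infty$, and choose $c>0$ and exponents $p_k$ such that
$\delta_V(p_k)>2c$ and
\[
 M_k:=\prod_{1\le l<k}(l+1)^{1/p_l}\le2\qquad\text{for all }k.
\]
In both cases $c<1$. We construct linear maps $T_k:\mathbb R^k\to X^*$ and
vectors $x_k\in B_X$ such that
\begin{equation}\label{eq:ind}
 |T_ka|\le M_k\|a\|_r\quad(a\in\mathbb R^k),\qquad
 (T_ke_i)(x_i)>c\quad(i\le k).
\end{equation}
For $k=1$ let $T_1e_1$ be any unit vector of $V$ and choose $x_1$
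accordingly. If \eqref{eq:ind} holds for $k$, then $T_k/M_k$ is a contraction
from $\ell_{p_k}^k$ to $V$. Apply Lemma~\ref{lem:ext} to it with
\[
 \mathcal U=\{S:M_k(Se_i)(x_i)>c\text{ for }i\le k\},
\]
and put $T_{k+1}=M_k\widetilde T$. Then
$|T_{k+1}a|\le M_k\|a\|_{p_k}\le M_{k+1}\|a\|_r$. Since
$\|T_{k+1}e_{k+1}\|>c$, we can choose $x_{k+1}$ so that \eqref{eq:ind} holds
for $k+1$.

Let $g_i$ be the weak$^*$ limit of $(T_ke_i)_{k\ge i}$ along a fixed free
ultrafilter. Then $\|g_i\|\ge g_i(x_i)\ge c$, and
$\|\sum_ia_ig_i\|\le2M\|a\|_r$ for finitely supported $a$. This proves (i).
Together with Theorem~\ref{thm:classical} it proves (ii).
\end{proof}

The second main result follows.

\begin{theorem}\label{thm:proj}
For a Banach space $X$ the following assertions are equivalent.
\begin{enumerate}
\item $X$ has an equivalent norm for which $X\pten Y$ is octahedral for every
Banach space $Y$.
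\item $X$ has an equivalent norm for which
\[
 \inf\{d(X\pten\ell_p^n):n\in\mathbb N,\ 1<p<\infty\}>0.
\]
\item $X$ has an equivalent norm for which
$\limsup_{p\to\infty}d(X\pten\ell_p)>0$.
\item $X$ contains a complemented copy of $\ell_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii) and (iii). Each of these implies (iv), by
Proposition~\ref{prop:iter}(ii) for the corresponding dual norm and
Theorem~\ref{thm:classical}. If (iv) holds, then $X$ is isomorphic to
$X\oplus_1\ell_1$. We have, isometrically,
\[
 (X\oplus_1\ell_1)\pten Y=(X\pten Y)\oplus_1\ell_1(Y).
\]
This space is octahedral, as is seen from unit vectors supported on a far
coordinate of $\ell_1(Y)$.
\end{proof}

For a single factor $\ell_p$ the dividing line is compactness of operators.

\begin{theorem}\label{thm:projp}
Let $1<p<\infty$. Then $d(X\pten\ell_p)=0$ for every equivalent norm on $X$
if and only if every operator from $\ell_p$ to $X^*$ is compact. In that case
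$\lim_nd(X\pten\ell_p^n)=0$ for every equivalent norm on $X$ as well.
\end{theorem}

\begin{proof}
The operator in Proposition~\ref{prop:iter}(i) is not compact, because
$(e_i)$ is weakly null. This gives the ``if'' part and the last assertion.

Conversely, let $R:\ell_p\to X^*$ be non-compact. After restricting $R$ to
the span of a normalised block sequence, we may assume that the vectors
$f_n=Re_n$ are bounded away from zero. The set
$\{g+Rb:\|g\|^p+\|b\|^p\le1\}$ is convex, symmetric and weak$^*$ compact, and
it contains $B_{X^*}$. It is therefore the ball of the dual norm $|\cdot|$ of
an equivalent norm on $X$, which we use from now on. Since
$\|b+te_n\|^p\to\|b\|^p+|t|^p$,
\begin{equation}\label{eq:asym}
 \limsup_n|f+tf_n|^p\le|f|^p+|t|^p\qquad(f\in X^*,\ t\in\mathbb R).
\end{equation}
Let $S_1,\dots,S_m$ be weak$^*$ slices of $B_{L(\ell_p,X^*)}$. By truncation
and scaling, there are $k$ and $T_j\in S_j$ with $\|T_j\|<1$ and $T_je_n=0$
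for $n>k$. By \eqref{eq:asym} and the compactness of $B_{\ell_p^{k+1}}$,
\[
 \limsup_n\big\|T_j\pm\tfrac12e_n^*\otimes f_n\big\|
 \le\max\{\|T_j\|,\tfrac12\}<1.
\]
Also $e_n^*\otimes f_n\to0$ weak$^*$. So both operators
$T_j\pm\frac12e_n^*\otimes f_n$ belong to $S_j$ for every $j$ and all large
$n$. It follows that $d(X\pten\ell_p)\ge\inf_n|f_n|>0$.
\end{proof}

\begin{corollary}\label{cor:ck}
If $X^*$ has cotype $r$ and $r<p<\infty$, then $d(X\pten\ell_p)=0$ and
$\lim_nd(X\pten\ell_p^n)=0$. In particular, this holds if $X$ is isomorphic
to a $C(K)$-space and $2<p<\infty$.
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:iter}(i) gives $T:\ell_p\to X^*$ with
$\|Te_i\|\ge c>0$. If $\kappa$ is the cotype constant, then
$cn^{1/r}\le\kappa\|T\|n^{1/p}$ for all $n$, which is impossible. For the
last statement recall that $C(K)^*$ has cotype $2$.
\end{proof}

\begin{rem}
The spaces $C[0,1]$ and $L_\infty[0,1]$ are octahedral and have the metric
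approximation property. By Corollary~\ref{cor:ck}, $L$-embeddedness in the
projective theorem of \cite{llr2} cannot be weakened to octahedrality, even
when the second factor is finite-dimensional. In the other direction, that
theorem and Theorem~\ref{thm:proj} together recover the known fact that
non-reflexive $L$-embedded spaces contain complemented copies of $\ell_1$
(see \cite[Chapter~IV]{hww}).
\end{rem}

\begin{rem}
The spaces $C[0,1]$ and $\ell_1$ show that neither of the classes in
Theorems~\ref{thm:inj} and~\ref{thm:proj} contains the other. If $X$ belongs
to both, then one norm serves both purposes. Indeed, $X$ is then isomorphic
to $(X,\tn{\cdot})\oplus_1\ell_1$, and \eqref{eq:orth} passes to this sum.
\end{rem}

\section{The strong diameter two property in tensor products}\label{sec:sd2p}

For dual spaces, Propositions~\ref{prop:tree} and~\ref{prop:iter} also settle
the one-factor problem for the SD2P. The norms in the next theorem are not
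required to be dual norms.

\begin{theorem}\label{thm:sd2p}
Let $X$ be a Banach space.
\begin{enumerate}
\item $X^*$ has an equivalent norm for which $X^*\pten Y$ has the SD2P for
every $Y$ if and only if $X^*$ contains a complemented copy of $L_1$.
\item $X^*$ has an equivalent norm for which $X^*\iten Y$ has the SD2P for
every $Y$ if and only if $X^*$ contains $c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). Let $V$ be such a renorming, scaled so that
$M^{-1}B_{X^*}\subseteq B_V\subseteq B_{X^*}$. We verify the hypothesis of
Proposition~\ref{prop:tree} for $C=B_V$ and $c=1/(4M)$. Let $n$ and
$U_1,\dots,U_m$ be given, and choose $p$ with $n^{1/p^*}\le2$. The space
$V^*\iten\ell_p^n=(V\pten\ell_{p^*}^n)^*$ is octahedral. Each $U_j$ is the
trace on $V$ of a relatively weak$^*$ open subset of $B_{V^{**}}$, and is
weak$^*$ dense in that set by Goldstine's theorem. Lemma~\ref{lem:inj},
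applied to $V^*$, therefore gives a contraction $T:\ell_{p^*}^n\to V^*$ and
points $f_{ji}\in U_j$ with
\[
 \frac1{mn}\sum_{j,i}(Te_i)(f_{ji})>\frac12 .
\]
The operator $T/(2M)$ is a contraction from $\ell_\infty^n$ to $X^{**}$. By
the principle of local reflexivity, its finitely many values at the pairs
$(e_i,f_{ji})$ can be approximated by those of a contraction from
$\ell_\infty^n$ to $X$. This gives \eqref{eq:avg}. Hence $X$ contains
$W_\infty$, and Theorem~\ref{thm:classical} applies.

Conversely, let $X^*$ contain a complemented copy of $L_1$. Then $X^*$ is
isomorphic to $V=X^*\oplus_\infty L_1$. Let $S_1,\dots,S_m$ be slices of
$B_{V\pten Y}$. Each $S_j$ contains an elementary tensor, so there are
$f_j\in B_{X^*}$ and $y_j\in S_Y$ such that
$\{u\in B_{L_1}:(f_j,u)\otimes y_j\in S_j\}$ contains a slice of $B_{L_1}$.
Lebesgue measure has no atoms, so we can choose unit vectors $u_j^+,u_j^-$ in
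this slice in such a way that all $2m$ vectors are disjointly supported. Take
$y_j^*\in S_{Y^*}$ with $y_j^*(y_j)=1$. The bilinear form
\[
 \big((f,u),y\big)\longmapsto
 \sum_{j=1}^my_j^*(y)\int_0^1u\,(\sgn u_j^+-\sgn u_j^-)
\]
has norm at most one and takes the values $\pm1$ at
$(f_j,u_j^\pm)\otimes y_j\in S_j$. So every convex combination of the $S_j$
has diameter two.

(ii). If $V$ is such a renorming, then $L(\ell_p^n,V)=V\iten\ell_{p^*}^n$ has
the SD2P. Hence $\delta_V(p)=2$ for every $p$, and
Proposition~\ref{prop:iter}(ii) applies.

Conversely, let $X^*$ contain $c_0$. By Theorem~\ref{thm:classical}, $X^*$ is
isomorphic to $V=X^*\oplus_\infty\ell_\infty$. We have
$V\iten Y=(X^*\iten Y)\oplus_\infty(\ell_\infty\iten Y)$, and the second
summand is a space of $Y$-valued sequences with the supremum norm. Let
$S_1,\dots,S_m$ be slices of $B_{V\iten Y}$, pick $(w_j,u_j)\in S_j$, and fix
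$y\in S_Y$. Replacing the $n$th term of $u_j$ by $y$ or by $-y$ keeps the
point in the unit ball. The changes $e_n\otimes(\pm y-u_j(n))$ are bounded
and disjointly supported, hence weakly null. For large $n$ both modified
points therefore lie in $S_j$ for every $j$, and they differ by
$2e_n\otimes y$. So every convex combination of the $S_j$ has diameter two.
\end{proof}

Both necessity proofs in Theorem~\ref{thm:sd2p} use the predual. We do not
know isomorphic descriptions of these two classes among all Banach spaces. In
particular, we do not know whether $X$ must contain $c_0$ if $X\iten Y$ has
the SD2P for every $Y$.

\end{document}
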